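\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{importedtheorem}[theorem]{Imported theorem}

\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\PPSZ}{\textnormal{\textsc{PPSZ}}}
\newcommand{\Forced}{\mathrm{Forced}}
\newcommand{\eps}{\varepsilon}

\title{A Simpler Analysis For PPSZ For 3-SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The PPSZ algorithm assigns the variables of a formula in random order and guesses
each value that it cannot infer from a few clauses. On a uniquely satisfiable
3-CNF formula, the classical analysis gives success probability about
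$2^{-p_0n}$, where $p_0=2\ln2-1$. Jiang and Cai, refining work of Scheder, raised
this to $2^{-p_0n+\gamma n}$ with $\gamma=0.0000687793$.

We give a short, self-contained proof of their theorem that uses no auxiliary
distribution on orders. A general inequality improves on Jensen's inequality
whenever one variable helps to force another more than the second helps to force
the first. Critical clauses either supply such pairs or raise the forcing
probabilities directly.

The proof yields the larger constant $\gamma=0.0007$, and its arithmetic can be
checked by hand. The unmodified algorithm therefore solves Unique-$3$-SAT in
randomized time $O^*(1.3064^n)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Among the classical exponential-time algorithms for satisfiability, PPSZ, due to
Paturi, Pudl\'ak, Saks, and Zane~\cite{PPSZ}, is one of the easiest to state. Its
worst-case exponent is nevertheless unknown, even for 3-CNF formulas, whose
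clauses have at most three literals. The basic case is Unique-$3$-SAT, where the
formula is promised to have at most one solution.

The algorithm $\PPSZ_w$, of implication strength $w$, visits the $n$ variables in
a uniformly random order $\pi$. If at most $w$ clauses of the current formula
imply a value for the visited variable, the variable is \emph{forced} to that
value. Otherwise a fair coin decides. The value is substituted and the run
continues. Suppose that $F$ has exactly one solution $\alpha$, and let
$\Forced(\pi)$ count the forced variables on the run that follows $\alpha$. Since
forced values are correct,
\begin{equation}\label{eq:success}
 \Prb[\PPSZ_w(F)=\alpha]=2^{-n}\,\E_\pi\bigl[2^{\Forced(\pi)}\bigr].
\end{equation}
The analysis in~\cite{PPSZ} moves the expectation into the exponent by Jensen's
inequality. It then bounds the forcing probability of each variable from below by
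a quantity that tends to $s_3=2-2\ln2$ as $w$ grows. With $p_0=1-s_3$, the
resulting base of the running time is $2^{p_0}=1.3070319\ldots$

Scheder~\cite{SchederFull,SchederJournal} proved that the algorithm does
exponentially better, and Jiang and Cai~\cite{JiangCai} sharpened his bound. Both
proofs construct non-uniform distributions on orders, follow their effect through
the clause tree of every variable, and pay for their relative entropy. For
$3$-SAT this takes long calculations, with separate constructions for regular and
irregular formulas. We ask whether the loss in Jensen's inequality can be
estimated directly under the uniform order, and we show that it can.

\subsection{Our results}

The strength $w$ is a constant throughout, so one run takes polynomial time. The
notation $O^*$ hides polynomial factors.

\begin{theorem}[Unique-$3$-SAT]\label{thm:main}
Put $\gamma=0.0007$. There is a constant $w_0$ with the following property. If
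$w\ge w_0$ and $F$ is a 3-CNF formula on $n$ variables whose only satisfying
assignment is $\alpha$, then
\[
 \Prb[\PPSZ_w(F)=\alpha]\ge2^{-p_0n+\gamma n}.
\]
Repeated runs therefore solve Unique-$3$-SAT in randomized time $O^*(1.3064^n)$.
\end{theorem}

This contains Theorem~1.1 of~\cite{JiangCai}, which is the same statement with
$\gamma=0.0000687793$ and $n$ sufficiently large. The only result that our proof
quotes without proof is Harris's correlation inequality. As in~\cite{JiangCai},
the lifting theorem of Scheder and Steinberger~\cite{SchederSteinberger} then
carries part of the gain over to all satisfiable formulas.

\begin{corollary}[General $3$-SAT]\label{cor:general}
Put $\eta=0.000004$. There is a constant $w_1$ such that, for $w\ge w_1$, a run of
$\PPSZ_w$ satisfies any given satisfiable 3-CNF formula on $n$ variables with
probability at least $2^{-p_0n+\eta n}$.
\end{corollary}

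The table lists the running times. Its first two rows are taken
from~\cite{JiangCai}.
\begin{center}
\small
\begin{tabular}{@{}lll@{}}
\toprule
analysis & Unique-$3$-SAT & general $3$-SAT\\
\midrule
Scheder & $O^*(1.306972377^n)$ & $O^*(1.307031594^n)$\\
Jiang and Cai & $O^*(1.306969598^n)$ & $O^*(1.307031578^n)$\\
this paper & $O^*(1.3064^n)$ & $O^*(1.307029^n)$\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Overview of the analysis}

Jensen's inequality is tight only when $\Forced(\pi)$ is constant. Suppose that
$x$ and $y$ are adjacent in $\pi$, and that setting $y$ decides whether $x$ is
forced while setting $x$ makes no difference to $y$. Exchanging them then changes
$\Forced(\pi)$. We develop this observation in three steps.

The first step does not involve formulas. Let $I_{xy}$ be the influence of $y$ on
the event that $x$ is forced. We bound the loss in Jensen's inequality from below
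in terms of the squares $(I_{xy}-I_{yx})^2$. The proof works with the logarithm
$L$ of the expectation in~\eqref{eq:success}, started from an arbitrary set of
assigned variables. We never compute $L$. Its mixed second differences are
symmetric in $x$ and $y$, so they cancel.

The second step finds asymmetric pairs. Let $(x\vee\bar y\vee\bar z)$ be the only
critical clause of $x$. We show that $I_{xy}$ is large unless $x$ is forced more
often than the classical bound guarantees, and that $I_{yx}$ is small unless the
same is true of $y$. Each claim is the classical bound applied to a modified
formula.

The third step adds up these gains. A variable $y$ may occur in many critical
clauses, but the squared influences on a Boolean function have a bounded sum. This
removes the need to distinguish regular from irregular formulas.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:unique} states the two
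estimates and derives Theorem~\ref{thm:main}, and Section~\ref{sec:general}
derives Corollary~\ref{cor:general}. Appendix~\ref{app:proofs} proves the
estimates, including the classical bound. Appendix~\ref{app:numbers} contains the
arithmetic.

\subsection{Related work}

Hertli~\cite{Hertli2011} extended the classical bound to formulas with many
solutions, and Scheder and Steinberger~\cite{SchederSteinberger} simplified his
argument. Like Hertli, we use a recursion on the first variable processed. The
first improvements in the unique case changed the algorithm: see
Hertli~\cite{Hertli2014} and Hansen, Kaplan, Zamir, and Zwick~\cite{HKZZ}. The
gain from a second critical clause, our Proposition~\ref{prop:local}(b), goes back
to~\cite{Hertli2014}. Subexponential algorithms for $3$-SAT were announced in
October 2026; see~\cite{Majdoddin} for an account. They work by other methods, and
we do not use them.

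The closest works are those of Scheder~\cite{SchederFull,SchederJournal} and Jiang
and Cai~\cite{JiangCai}. Three ideas used here come from Scheder: to look for the
gain in Jensen's inequality, to organize the formula by its critical-clause
digraph, and to charge adverse effects to forcing probabilities that already
exceed the classical bound. The fact that a non-critical clause has fewer negative
literals is also exploited in his clause trees. These analyses correlate the two
negated variables of a critical clause. Ours compares the positive variable with
each negated one.

The first step has relatives outside satisfiability. Expressing the deficit in an
inequality through the gradient of a log-partition function is familiar from
stochastic control; see~\cite{ALS} for a discrete example. Separating a function
on the edges of the cube into a gradient and a remainder is the viewpoint of
combinatorial Hodge theory, as in~\cite{SternTettenhorst}. To our knowledge,
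Proposition~\ref{prop:asym} and its application to PPSZ are new.

\section{Preliminaries}\label{sec:prelim}

\subsection{Weak implication and forcing functions}

Until Section~\ref{sec:general}, $F$ is a uniquely satisfiable 3-CNF formula on a
set $V$ of $n$ variables. We discard tautologies and rename literals so that
$\alpha$ is the all-ones assignment. Every clause then has a positive literal, and
hence at most two negative literals.

Say that a set $A\subseteq V$ \emph{$k$-refutes} a CNF formula $G$ if some set of
at most $k$ clauses of $G$ has no satisfying assignment that equals $1$ on $A$.
This property is preserved when $A$ or $k$ grows. It does not depend on whether
$A$ contains a variable that is absent from $G$. Define
\[
 f_x(A)=\begin{cases}1&\text{if $A$ $w$-refutes $F|_{x=0}$,}\\
                     0&\text{otherwise.}\end{cases}
\]
Thus $f_x$ is increasing and does not depend on whether $x\in A$. If $A_\pi(x)$
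denotes the set of predecessors of $x$ in $\pi$, then
\begin{equation}\label{eq:forced}
 \Forced(\pi)=\sum_{x\in V}f_x(A_\pi(x)).
\end{equation}

\subsection{Random sets and influences}

We write $\Prb_t$, $\E_t$, and $\Var_t$ when $A$ contains each variable
independently with probability $t$. Harris's inequality~\cite{Harris} states that
$\Prb_t[E\cap E']\ge\Prb_t[E]\,\Prb_t[E']$ for increasing events $E,E'$. For
$g:2^V\to\mathbb R$, put
$\partial_yg(A)=g(A\cup\{y\})-g(A\setminus\{y\})$. These operators commute. For
$0<t<1$ we have two standard facts:
\begin{align}
 \frac{d}{dt}\E_tg&=\sum_y\E_t\partial_yg,\label{eq:russo}\\
 t(1-t)\sum_y(\E_t\partial_yg)^2&\le\Var_tg.\label{eq:bessel}
\end{align}
The first, the Margulis--Russo formula, is the chain rule applied to the
expectation of $g$, which is multilinear in the $n$ inclusion probabilities. The
second is Bessel's inequality for the orthonormal mean-zero functions
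$\chi_y=(\mathbf 1_{y\in A}-t)/\sqrt{t(1-t)}$, because
$\E_t[g\chi_y]=\sqrt{t(1-t)}\,\E_t\partial_yg$.

The \emph{influence} of $y$ on $f_x$ is $I_{xy}=\E_t\partial_yf_x\ge0$; we
suppress its dependence on $t$. By definition,
\begin{equation}\label{eq:conditional}
 \E_t[f_x\mid y\in A]=\E_tf_x+(1-t)I_{xy},\qquad
 \E_t[f_x\mid y\notin A]=\E_tf_x-tI_{xy}.
\end{equation}

\subsection{Critical clauses and the classical bound}

A clause of $F$ is \emph{critical for $x$} if $x$ is its only positive literal.
Every variable has a critical clause, since flipping it in $\alpha$ falsifies $F$.
Call $x$ \emph{plain} if it has exactly one critical clause and this clause has
three literals, say $(x\vee\bar y\vee\bar z)$. In that case we draw the
\emph{arcs} $x\to y$ and $x\to z$. Other variables have no outgoing arcs. We write
$m$ for the number of plain variables, so there are $2m$ arcs.

The classical bound is expressed by the recursion
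\[
 q_0(t)=0,\qquad q_{h+1}(t)=\bigl(t+(1-t)q_h(t)\bigr)^2 .
\]
For $0<t<1$, the map $q\mapsto(t+(1-t)q)^2$ is increasing on $[0,\infty)$ and has
the fixed points $1$ and $t^2/(1-t)^2$. Hence $q_h(t)$ increases to the smaller of
the two. By monotone convergence,
\begin{equation}\label{eq:limit}
 q_h(t)\le\frac{t^2}{(1-t)^2},\qquad
 \lim_{h\to\infty}\int_0^1q_h(t)\,dt
 =\int_0^{1/2}\frac{t^2\,dt}{(1-t)^2}+\frac12=s_3 .
\end{equation}

\section{Analysis of Unique-\texorpdfstring{$3$}{3}-SAT}\label{sec:unique}

\subsection{The asymmetry estimate}

Write $u_+=\max\{u,0\}$ and
\[
 \kappa=1-\frac1{2\ln2}>\frac5{18}.
\]

\begin{proposition}[Asymmetry estimate]\label{prop:asym}
Let $f_x:2^V\to\{0,1\}$, for $x\in V$, be any increasing functions with
$\partial_xf_x=0$, and define $\Forced$ by~\eqref{eq:forced}. Then
\[
 \log_2\E_\pi\bigl[2^{\Forced(\pi)}\bigr]\ge
 \int_0^1\Bigl(\sum_x\E_tf_x
 +\frac\kappa2\,t(1-t)\sum_{(x,y)\in V^2}(I_{xy}-I_{yx})_+^2\Bigr)dt .
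\]
\end{proposition}

The first sum alone gives Jensen's inequality. The proof is in
Appendix~\ref{app:asym}.

\subsection{The local estimates}

Fix $h\ge0$ and $w\ge2^{h+1}$. The \emph{excess} of $x$ at $t$ is
$e_x=\E_tf_x-q_h(t)$.

\begin{proposition}[Local estimates]\label{prop:local}
For $0<t<1$:
\begin{enumerate}
\item[(a)] every variable $x$ has $e_x\ge0$;
\item[(b)] if $x$ is not plain, then $\E_tf_x\ge2t^2-t^3$;
\item[(c)] every arc $x\to y$ has $e_x+(1-t)I_{xy}\ge t\,(1-q_h(t))$;
\item[(d)] every arc $x\to y$ has $tI_{yx}\le e_y$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:local}. Keep only the arcs in the second sum of
Proposition~\ref{prop:asym}. With~\eqref{eq:success}, this gives
\begin{equation}\label{eq:master}
 \log_2\Prb[\PPSZ_w(F)=\alpha]\ge-n+n\int_0^1q_h(t)\,dt+\int_0^1B(t)\,dt,
\end{equation}
where the bonus
\[
 B(t)=\sum_xe_x+\frac\kappa2\,t(1-t)\sum_{x\to y}(I_{xy}-I_{yx})_+^2
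\]
is nonnegative by~(a).

\subsection{Affine bounds}

We collect the gains of the two kinds of variables on disjoint ranges of $t$. Put
$J(t)=t(1-2t)/(1-t)^3$.

\begin{lemma}[Bounds on the bonus]\label{lem:bonus}
We have
\begin{align}
 B(t)&\ge(n-m)\Bigl(\frac7{16}t^2-t^3\Bigr)
   &&\text{for }0<t\le\tfrac15,\label{eq:early}\\
 B(t)&\ge\frac m{10}\,t(1-t)\bigl(J(t)-0.18\bigr)
   &&\text{for }\tfrac14\le t\le\tfrac12.\label{eq:late}
\end{align}
\end{lemma}

\begin{proof}
For $t\le1/5$, \eqref{eq:limit} gives $q_h(t)\le\frac{25}{16}t^2$. So
\eqref{eq:early} follows from parts (a) and~(b) of Proposition~\ref{prop:local}.

Now let $1/4\le t\le1/2$. Attach to each arc $x\to y$ the nonnegative numbers
\[
 a=\frac{e_x}{1-t},\qquad b=I_{yx},\qquad c=(I_{xy}-I_{yx})_+ .
\]
By part~(c) and~\eqref{eq:limit},
\begin{equation}\label{eq:abc}
 a+b+c\ge\frac{e_x}{1-t}+I_{xy}
 \ge\frac t{1-t}\Bigl(1-\frac{t^2}{(1-t)^2}\Bigr)=J(t).
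\end{equation}
The total excess controls both $a$ and $b$. Each variable has at most two outgoing
arcs, so
\begin{equation}\label{eq:a}
 t(1-t)\sum_{x\to y}a\le2t\sum_xe_x\le\sum_xe_x .
\end{equation}
Next, part~(d), inequality~\eqref{eq:bessel}, and $\Var_tf_y\le1/4$ give
\begin{equation}\label{eq:b}
 t(1-t)\sum_{x\to y}b^3
 \le\sum_y\frac{e_y}t\cdot t(1-t)\sum_xI_{yx}^2
 \le\sum_y\frac{e_y}{4t}\le\sum_ye_y .
\end{equation}
Add \eqref{eq:a} and~\eqref{eq:b} with weights $1/20$ and $19/20$, and use
$\kappa/2>5/36$. We obtain
\[
 B(t)\ge\frac{t(1-t)}{20}\sum_{x\to y}\Bigl(a+19b^3+\frac{25}9c^2\Bigr).
\]
The AM--GM inequality gives $19b^3\ge b-0.09$ and $\frac{25}9c^2\ge c-0.09$
(Appendix~\ref{app:numbers}). By~\eqref{eq:abc}, each of the $2m$ summands is
therefore at least $J(t)-0.18$.
\end{proof}

\subsection{Proof of Theorem~\texorpdfstring{\ref{thm:main}}{1.1}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
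By~\eqref{eq:limit}, we can fix $h$ with $\int_0^1q_h\ge s_3-0.00003$. Put
$w_0=2^{h+1}$, which depends on neither $F$ nor $n$, and let $w\ge w_0$. The
coefficients of $n-m$ and $m$ in Lemma~\ref{lem:bonus} have the integrals
\begin{align}
 \int_0^{1/5}\Bigl(\frac7{16}t^2-t^3\Bigr)dt
 &=\frac{23}{30000}>0.00073,\notag\\
 \frac1{10}\int_{1/4}^{1/2}t(1-t)\bigl(J(t)-0.18\bigr)dt
 &=\frac1{10}\Bigl(4\ln\frac32-\frac{77}{48}-\frac{33}{3200}\Bigr)>0.00073.
 \label{eq:integral}
\end{align}
Since $B\ge0$ elsewhere, $\int_0^1B\ge0.00073\,n$. Now~\eqref{eq:master} yields
\[
 \log_2\Prb[\PPSZ_w(F)=\alpha]\ge(-1+s_3-0.00003+0.00073)\,n=-p_0n+\gamma n .
\]
The running time follows from $2^{p_0-\gamma}<1.3064$.
\end{proof}

\section{Extension to general \texorpdfstring{$3$}{3}-SAT}\label{sec:general}

This section repeats the lifting argument of~\cite{SchederSteinberger,JiangCai}
with the new value of $\gamma$. Let $F$ be a satisfiable 3-CNF formula. Given an
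order $\pi$ and a solution $\alpha$, call $x$ \emph{liquid} if some solution agrees
with $\alpha$ on $A_\pi(x)$ and differs from it at $x$. Let $\ell(F)$ be the least
number of liquid variables over all pairs $(\pi,\alpha)$.

\begin{importedtheorem}[Scheder--Steinberger]\label{thm:SS}
There are numbers $\eps_w\ge0$, tending to $0$ as $w\to\infty$, such that every
satisfiable 3-CNF formula $F$ on $n$ variables has
\[
 \Prb[\PPSZ_w(F)\text{ succeeds}]\ge2^{-(p_0+\eps_w)n+(p_0-\kappa)\ell(F)} .
\]
\end{importedtheorem}

This is a weakening of Theorems~1.10 and~1.17 of~\cite{SchederSteinberger}; see
also~\cite[Section~4.1]{JiangCai}. There $\kappa$ is called $p_*$, and the last
term is $p_0+\eps_w-\kappa$ times an average number of liquid variables.

\begin{proof}[Proof of Corollary~\ref{cor:general}]
Put $\delta=0.00004$, and choose $w_1\ge w_0$ so that $\eps_w\le10^{-7}$ for all
$w\ge w_1$. If $\ell(F)\ge\delta n$, the imported theorem suffices, because
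$p_0-\kappa>0.107$ and $0.107\delta-10^{-7}>\eta$.

Otherwise some pair $(\pi,\alpha)$ has a liquid set $R$ of size $r<\delta n$. No
other solution agrees with $\alpha$ on $R$, since the first variable in $\pi$ at
which it differs from $\alpha$ is liquid. With probability at least
$\binom nr^{-1}2^{-r}$, a run visits $R$ first and assigns it according to
$\alpha$. Given this event, the remaining order and coins are uniform, and
Theorem~\ref{thm:main} applies to the remaining formula. Moreover,
$\binom nr\delta^{\delta n}\le\binom nr\delta^r\le(1+\delta)^n\le e^{\delta n}$.
The run therefore succeeds with probability at least
\[
 (2e/\delta)^{-\delta n}\,2^{-(p_0-\gamma)n}.
\]
Finally, $\log_2(2e/\delta)<17.1$ and $\gamma-17.1\delta=0.000016>\eta$.
\end{proof}

\appendix

\section{Proofs for the two estimates}\label{app:proofs}

\subsection{Proof of Proposition~\texorpdfstring{\ref{prop:asym}}{3.1}}
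\label{app:asym}

For $A\subseteq V$, let $\sigma$ be a uniformly random order of $V\setminus A$,
and put
\[
 Z(A)=\E_\sigma\Bigl[2^{\sum_{x\notin A}f_x(A\cup A_\sigma(x))}\Bigr],\qquad
 L=\log_2Z,\qquad g_x=f_x+\partial_xL .
\]
Then $L(V)=0$, and $L(\emptyset)$ is the quantity to be bounded. The function
$g_x$ does not depend on whether $x\in A$.

We need two properties of $Z$. First, conditioning on the first variable of
$\sigma$ gives
$(n-|A|)Z(A)=\sum_{x\notin A}2^{f_x(A)}Z(A\cup\{x\})$. Equivalently,
\begin{equation}\label{eq:recursion}
 \sum_{x\notin A}\bigl(2^{g_x(A)}-1\bigr)=0 .
\end{equation}
Second, delete a fixed variable $x\notin A$ from $\sigma$ and add it to $A$. The
remaining order is uniform. The exponent loses the term of $x$, which is at most
$1$, and by monotonicity no other term decreases. Hence
$Z(A\cup\{x\})\ge Z(A)/2$, and so $g_x\ge-1$.

For $u\ge-1$, Taylor's formula gives
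\[
 \frac{2^u-1}{\ln2}=u+u^2\ln2\int_0^1(1-s)2^{su}\,ds
 \ge u+u^2\ln2\int_0^1(1-s)2^{-s}\,ds=u+\kappa u^2 .
\]
Thus~\eqref{eq:recursion} implies
$\sum_x\mathbf 1_{x\notin A}\bigl(g_x(A)+\kappa g_x(A)^2\bigr)\le0$ for every $A$.
Apply $\E_t$ with $0<t<1$. The event $x\notin A$ is independent of $g_x$, so we may
cancel its probability $1-t$ and obtain
$\sum_x(\E_tg_x+\kappa\,\E_t[g_x^2])\le0$. By~\eqref{eq:russo}, this reads
\begin{equation}\label{eq:derivative}
 -\frac d{dt}\E_tL\ge\sum_x\E_tf_x+\kappa\sum_x\E_t[g_x^2].
\end{equation}

To bound the last sum, put
$M_{xy}=\E_t\partial_yg_x=I_{xy}+\E_t\partial_y\partial_xL$. Since $\partial_x$ and
$\partial_y$ commute, $M_{xy}-M_{yx}=I_{xy}-I_{yx}$. Therefore
$M_{xy}^2+M_{yx}^2\ge\frac12(I_{xy}-I_{yx})^2$. Apply~\eqref{eq:bessel} to each
$g_x$, and sum this inequality over unordered pairs:
\[
 \sum_x\E_t[g_x^2]\ge t(1-t)\sum_{(x,y)\in V^2}M_{xy}^2
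 \ge\frac{t(1-t)}2\sum_{(x,y)\in V^2}(I_{xy}-I_{yx})_+^2 .
\]
Substitute this into~\eqref{eq:derivative} and integrate over $0<t<1$. The left
side integrates to $L(\emptyset)-L(V)=L(\emptyset)$. \qed

\subsection{Proof of Proposition~\texorpdfstring{\ref{prop:local}}{3.2}}
\label{app:local}

The next lemma is the critical-clause-tree argument of~\cite{PPSZ}, written as an
induction on formulas. It places no restriction on positive literals.

\begin{lemma}[Classical bound]\label{lem:classical}
Let $G$ be an unsatisfiable CNF formula with variables in $V$ and with at most two
negative literals in each clause. For every $h\ge0$,
\[
 \Prb_t\bigl[A\text{ $(2^h-1)$-refutes }G\bigr]\ge q_h(t).
\]
\end{lemma}

\begin{proof}
The case $h=0$ is trivial. Assume the claim for $h$. The all-ones assignment
falsifies some clause $C$ of $G$, so $C$ consists of at most two literals, all
negative. For $\bar u\in C$, let $E_u$ be the event that $u\in A$ or that $A$
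$(2^h-1)$-refutes $G|_{u=0}$. The formula $G|_{u=0}$ satisfies the hypotheses and
does not contain $u$, so $\Prb_t[E_u]\ge t+(1-t)q_h(t)$. The events $E_u$ are
increasing. By Harris's inequality, they all occur with probability at least
$q_{h+1}(t)$.

Suppose that they do. Take $C$ and, for each $\bar u\in C$ with $u\notin A$, at
most $2^h-1$ clauses of $G$ whose restrictions give the refutation of $G|_{u=0}$.
These are at most $2^{h+1}-1$ clauses. An assignment that equals $1$ on $A$ and
satisfies $C$ sets one such $u$ to $0$. It then falsifies one of the clauses taken
for $u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Write $q=q_h(t)$, and recall that $w\ge2^{h+1}$. Every restriction of $F$ that sets
some variable to $0$ satisfies the hypotheses of Lemma~\ref{lem:classical}.

(a) Apply the lemma to $F|_{x=0}$.

(b) We have $f_x(A)=1$ whenever $A$ contains all negated variables of a critical
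clause of $x$. If some such clause has fewer than three literals, then
$\E_tf_x\ge t\ge2t^2-t^3$. Otherwise $x$ has two critical clauses with distinct
pairs of negated variables. The set $A$ contains at least one of these pairs with
probability at least $2t^2-t^3$.

(c) Let $(x\vee\bar y\vee\bar z)$ be the critical clause of $x$, and condition on
$y\in A$. If $z\in A$, this clause alone gives $f_x(A)=1$. If $z\notin A$, the
clause yields $z=0$ from $x=0$ and $y=1$. So $f_x(A)=1$ provided that $A$
$(2^h-1)$-refutes $F|_{x=0,y=1,z=0}$, a formula that contains neither $y$ nor $z$.
The lemma gives
\[
 \E_t[f_x\mid y\in A]\ge t+(1-t)q=q+t(1-q).
\]
By~\eqref{eq:conditional}, the left side is $q+e_x+(1-t)I_{xy}$.

(d) Let $H=F|_{y=0}$. We eliminate $x$ from $H$ by Davis--Putnam
resolution~\cite{DavisPutnam}. Let $G$ consist of the clauses of $H$ that do not
mention $x$, together with all clauses $C\vee D$ such that $(x\vee C)$ and
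$(\bar x\vee D)$ belong to $H$. The formula $G$ is unsatisfiable. Indeed, take an
assignment to the other variables that satisfies the clauses not mentioning $x$.
Neither value of $x$ completes it to a solution of $H$, so it falsifies some $C$
and some $D$, and hence $C\vee D$.

Each $D$ has at most one negative literal, because $(\bar x\vee D)$ has at most
two. Each $C$ also has at most one. Otherwise $(x\vee C)$ would be a critical
clause of $x$ in $F$ that does not contain $\bar y$, whereas the only critical
clause of $x$ contains $\bar y$. Lemma~\ref{lem:classical} therefore applies to
$G$.

Every clause of $G$ is implied by at most two clauses of $H$. Hence $f_y(A)=1$
whenever $A$ $(2^h-1)$-refutes $G$. As $x$ is absent from $G$, we conclude that
\[
 \E_t[f_y\mid x\notin A]\ge q .
\]
By~\eqref{eq:conditional}, the left side is $q+e_y-tI_{yx}$.
\end{proof}

\section{Numerical checks}\label{app:numbers}

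The bound $\kappa>5/18$ is equivalent to $\ln2>9/13=0.6923\ldots$ The two uses of
AM--GM in Lemma~\ref{lem:bonus} are
\[
 19b^3+0.045+0.045\ge(27\cdot19\cdot0.045^2)^{1/3}\,b\ge b,\qquad
 \frac{25}9c^2+0.09\ge2\cdot\frac53\cdot\frac3{10}\,c=c,
\]
where $27\cdot19\cdot0.045^2=1.038825$.

For~\eqref{eq:integral}, the identity
\[
 t(1-t)J(t)=-2t-3+\frac4{1-t}-\frac1{(1-t)^2}
\]
and the bound $\ln(3/2)>0.40546$ give
\[
 \int_{1/4}^{1/2}t(1-t)J(t)\,dt=4\ln\frac32-\frac{77}{48}>0.01767 .
\]
The term to be subtracted is
$0.18\int_{1/4}^{1/2}t(1-t)\,dt=0.18\cdot\frac{11}{192}=\frac{33}{3200}<0.01032$.

Finally, $2^{p_0-u}<1.307032/(1+0.693u)$ for $u\ge0$. The right side is below
$1.3064$ at $u=\gamma$ and below $1.307029$ at $u=\eta$.

\end{document}
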